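# A central limit theorem for lattice points in five-dimensional Cygan–Korányi balls, and sharp tails in higher dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal B$ be the Cygan–Korányi unit ball in the Heisenberg group $\mathbb H_q$, and put
$$\mathcal E_q(x)=\#\{(v,w)\in\mathbb Z^{2q}\times\mathbb Z:\ |v|^4+w^2\le x^4\}-\operatorname{vol}(\mathcal B)\,x^{2q+2}.$$

**Known results.** For $q\ge3$, Gath [G1] adapted the method of Heath-Brown [HB] to show that $\mathcal E_q(x)/x^{2q-1}$ has a limiting distribution. Its density $\mathcal P_q$ satisfies, for large $|u|$,
$$|\mathcal P_q^{(j)}(u)|\le\exp\big(-|u|^{4-\beta/\log\log|u|}\big).\tag{1.1}$$
He later treated $q=1$ in [G2].

The case $q=2$ was set aside in [G1] as needing a different approach. Here the known bounds are $\mathcal E_2(x)\ll x^4(\log x)^{2/3}$ [GNT] and $\mathcal E_2(x)\ll x^4$ [M]. Mao and Yang [MY, §1] note that neither a moment estimate nor a lower bound has appeared for $q=2$.

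**New results.** We settle the remaining case. Unlike in every other dimension, the normalisation contains a logarithm and the limit is Gaussian.

**Theorem 1.** *Let $\sigma^2=192\zeta(3)/\pi^2$. For every piecewise continuous $\mathcal F$ with $\mathcal F(u)\ll1+u^2$,*
$$\lim_{X\to\infty}\frac1X\int_X^{2X}\mathcal F\Big(\frac{\mathcal E_2(x)}{x^3\sqrt{\log x}}\Big)dx=\frac1{\sigma\sqrt{2\pi}}\int_{\mathbb R}\mathcal F(u)e^{-u^2/2\sigma^2}du .$$
*In particular, $\mathcal E_2(x)/x^3$ has mean square $\sim\sigma^2\log X$ on $[X,2X]$, and $\mathcal E_2(x)/(x^3\sqrt{\log x})$ is unbounded above and below as $x\to\infty$.*

For $q\ge3$ we replace (1.1) by the true order of decay.

**Theorem 2.** *Let $q\ge3$ and $\theta=2^{1/3}-1$. There are $c_q,C_q>0$ such that, for each $j\ge0$ and all sufficiently large $|u|$,*
$$|\mathcal P_q^{(j)}(u)|\le\exp\Big(-\frac{c_qu^4}{(\log|u|)^{3\theta}}\Big),\qquad \mathcal P_q(u)\ge\exp\Big(-\frac{C_qu^4}{(\log|u|)^{3\theta}}\Big).$$

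This is an analogue, for densities, of Lau's tail bounds in the divisor and circle problems ([Lau]; see also [Lam]).

Most of the paper is devoted to Theorem 1. The variance of $\mathcal E_2$ is spread over $\asymp\log x$ dyadic frequency ranges, so no short truncation approximates it. We use a martingale instead. This requires fourth moments with no loss of $x^\varepsilon$, and these come from the following result.

**Theorem 3.** *Let $\gamma\in\mathbb R\setminus\{0,1,2\}$, $A>1$ and $\varepsilon>0$. There is $c>0$ such that the number of $n\in\mathbb Z^4\cap[Q,AQ]^4$ with*
$$\{n_1,n_2\}\ne\{n_3,n_4\},\qquad |n_1^\gamma+n_2^\gamma-n_3^\gamma-n_4^\gamma|\le Q^{\gamma-2-\varepsilon}$$
*is $O(Q^{2-c})$.*

For comparison, Robert and Sargos [RS, Theorem 2] proved that for $\gamma\ne0,1$ and every $\eta>0$,
$$\#\{n\in\mathbb Z^4\cap[Q,AQ]^4:\ n_1^\gamma+n_2^\gamma-n_3^\gamma-n_4^\gamma\ll Q^{\gamma-2}\}\ll Q^{2+\eta}.\tag{1.2}$$
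They take $A=2$; the general case follows by comparing the count with a fourth moment. Huang [Hu] proved such bounds for general curved hypersurfaces.

Our proof of Theorem 3 uses (1.2) and borrows three ideas: lattices attached to points of a manifold [B], the linearisation argument of Dani and Margulis [DM], and the quasi-null planes of Eskin, Margulis and Mozes [EMM].

Throughout, $e(t)=e^{2\pi it}$.

## 2. Proof of Theorem 3

In this section $\eta$ denotes an arbitrarily small fixed positive number.

### 2.1. Lattices attached to the surface

Let $f(v)=\sum_i\sigma_iv_i^\gamma$ with $(\sigma_i)=(1,1,-1,-1)$, and let
$$\Sigma=\{x\in(0,\infty)^4:|x|=1,\ f(x)=0\}.$$
Write $\hat v=v/|v|$ and $x^*=\nabla f(x)/|\nabla f(x)|$. On $\Sigma$ we have $x\cdot x^*=0$. The Hessian of $f$ has signature $(2,2)$ and sends $x$ to a nonzero multiple of $x^*$. It therefore has signature $(1,1)$ on $T_x\Sigma=\{x,x^*\}^\perp$.

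Call the vectors counted in Theorem 3 *solutions*. They satisfy $f(\hat n)\ll Q^{-2-\varepsilon}$. By compactness, it suffices to count those with $\hat n$ within $O(Q^{-2})$ of a sufficiently small disc $U\subset\Sigma$ about a given point $x_0$.

Near $x_0$, choose an analytic frame with $e_0=x$, with $e_1,e_2\in T_x\Sigma$ isotropic for the Hessian, and with $e_3\in\mathbb Rx^*$. After rescaling $e_1$ and $e_3$, the frame has determinant $\pm1$ and
$$f(e_0+z_1e_1+z_2e_2+z_3e_3)=c(x)(z_3-z_1z_2)+O(|z_3||z|+|z|^3),\qquad c(x)\ne0.$$
For small $\rho>0$ define
$$g_{x,\rho}\Big(\sum z_ie_i\Big)=(\rho z_0,z_1,z_2,z_3/\rho),\qquad\Lambda_{x,\rho}=g_{x,\rho}\mathbb Z^4,\qquad F_0(y)=y_0y_3-y_1y_2.$$
With $g=g_{x,\rho}$ we have
$$|gv|\asymp\rho|v|+|v\wedge x|+\frac{|v\cdot x^*|}\rho,\qquad |g^{-\mathsf T}v|\asymp\rho|v|+|v\wedge x^*|+\frac{|v\cdot x|}\rho.\tag{2.1}$$
Also $|gw|\gg\rho|w|$ for bivectors $w$. The Taylor expansion above gives
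$$|v-x|\ll\rho,\ \ f(v)\ll\rho^2\quad\Longrightarrow\quad |gv|\ll\rho,\ \ F_0(gv)\ll|f(v)|+\rho^3.\tag{2.2}$$

Let $\lambda_1\le\dots\le\lambda_4$ be the successive minima of the unimodular lattice $\Lambda_{x,\rho}$, and put $\alpha(x,\rho)=\max(\lambda_1^{-1},\lambda_4)\ll1/\rho$. If $|x-x'|\ll\rho$, then $x\cdot x'^*\ll\rho^2$, so (2.1) gives $\alpha(x,\rho)\asymp\alpha(x',\rho)$. Using a reduced basis and $\prod\lambda_i\asymp1$, we also get
$$\#\{p\in\textstyle\bigwedge^2\Lambda_{x,\rho}:|p|\ll1\}\ll\prod_{i<j}\max\big(1,(\lambda_i\lambda_j)^{-1}\big)\asymp\alpha(x,\rho)^2.\tag{2.3}$$

**Lemma 1.** *We have $\int_U\alpha(x,\rho)^2dx\ll\rho^{-\eta}$. Hence the sum of $\alpha(x,\rho)^2$ over any $\rho$-separated subset of $U$ is $O(\rho^{-2-\eta})$.*

*Proof.* It suffices to show that $\operatorname{meas}\{\alpha>1/t\}\ll t^2\rho^{-\eta}$ for small $t$.

Suppose $|g_{x,\rho}v|\le t$, where $v\in\mathbb Z^4$ and $|v|\asymp V\ge1$. Then $V\ll t/\rho$. After a change of sign, (2.1) gives
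$$|\hat v-x|\ll t/V,\qquad \hat v\cdot x^*\ll t\rho/V.$$
Thus $f(\hat v)\ll V^{-2}$, and (1.2) leaves $O(V^{2+\eta})$ choices of $v$.

For each such $v$, the function $x\mapsto\hat v\cdot x^*$ is a small perturbation of $x\mapsto x_0\cdot x^*$, which has a nondegenerate critical point at $x_0$. By the Morse lemma, the admissible $x$ have measure $\ll(t\rho/V)\log(1/\rho)$. Summing over dyadic $V$ gives the required bound for $\lambda_1^{-1}$.

Finally, $\lambda_4^{-1}$ is comparable to the first minimum of the dual lattice. Up to signs of coordinates, $x\mapsto x^*$ is a diffeomorphism onto the surface with exponent $\gamma/(\gamma-1)$, whose normal at $x^*$ is $\pm x$. By (2.1), the same argument applies. ∎

A *plane* is a two-dimensional subspace $\Pi\subset\mathbb R^4$. If $\Pi$ is rational, $w_\Pi$ denotes its primitive integral bivector and $|w_\Pi|$ its *height*. The *trivial* planes are $\{v_1=v_3,\,v_2=v_4\}$ and $\{v_1=v_4,\,v_2=v_3\}$. Given an orthonormal basis $a,b$ of $\Pi$ with $a$ near $U$, we always write
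$$\phi(s)=f(a+sb).$$

**Lemma 2.** *If $\Pi$ is nontrivial, then $\max_{0\le k\le3}|\phi^{(k)}(0)|>0$. If it is also rational of height $H$, this maximum is $\gg H^{-3}$. No nonzero quadratic form vanishes on an open subset of $\Sigma$ near $U$.*

*Proof.* Put $\beta_i=b_i/a_i$. For $k\le3$, $\phi^{(k)}(0)$ is a fixed nonzero multiple of $\sum\sigma_ia_i^\gamma\beta_i^k$. So the maximum dominates $\sum\sigma_ia_i^\gamma P(\beta_i)$ for every polynomial $P$ of degree at most 3 with bounded coefficients.

Group the indices by the value of $\beta_i$. There are at least two classes, and we take $P$ monic, vanishing simply on all classes but one. In the rational case, distinct $\beta_i$ differ by $\gg1/H$. If some class is a singleton, the first two assertions follow.

Otherwise there are two classes $\{i,j\}$ of size two, and $P$ is linear. Unless $\Pi$ is trivial, one of the two sums $\sigma_ia_i^\gamma+\sigma_ja_j^\gamma$ is nonzero. In the rational case it is $\gg1/H$ in size, since $a_i/a_j$ is a ratio of coordinates of $w_\Pi$.

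Now suppose that $F\ne0$ vanishes on an open subset of $\Sigma$. That subset spans $\mathbb R^4$, so $\nabla F\neq0$ on a smaller open subset. There $\{F=0\}$ and $\{f=0\}$ coincide locally. Since $f(x+se_1)=O(s^3)$, the quadratic polynomial $F(x+se_1)$ vanishes identically, and hence so does $f(x+se_1)$. Thus an open set of points $x$ lies in the trivial planes, which is false. ∎

### 2.2. Most points are regular

Given $\rho$, $B$ and a constant $C_0$, call $x\in U$ *regular* if $\alpha(x,\rho)\le B$ and the set
$$Z(x)=\{y\in\Lambda_{x,\rho}:|y|\le B^3,\ |F_0(y)|\le B^{-C_0}\}$$
lies in the common zero set of two linearly independent quadratic forms, one of them nondegenerate. That zero set is a projective curve of degree at most 4.

**Lemma 3.** *There is $C_0\ge3$ such that, whenever $B\ge\rho^{-\eta}$, the irregular points have measure $O_\eta(1/B)$.*

*Proof.* We may take $B$ large. By Lemma 1 we may discard the points with $\alpha>B$. The exponents $O(1)$ below do not depend on $C_0$.

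Let $\alpha(x,\rho)\le B$, and let $W$ be the space of quadratic forms vanishing on $Z(x)$. In a reduced basis of $\Lambda_{x,\rho}$, $W$ is cut out by linear equations with integer coefficients of size $B^{O(1)}$. The form $F_0$ satisfies these equations up to $B^{-C_0}$. By Cramer's rule, $F_0$ lies within $B^{O(1)-C_0}$ of a member of $W$, and this member is nondegenerate if $C_0$ is large.

If $\dim W\ge2$, then $x$ is regular. Otherwise $W$ is spanned by a form with integer coefficients of size $B^{O(1)}$ in the reduced basis.

Put $\Delta_F(x)=\|F\circ g_{x,\rho}^{-1}-F_0\|$, using the maximum norm on coefficients. Let $\mathcal Q$ be the set of forms $F$ such that $\det F=\det F_0$ and $tF$ is integral for some $0<t\le B^{C_1}$. For a suitable constant $C_1$, we have shown that all remaining irregular points lie in
$$E=\{x\in U:\alpha(x,\rho)\le B,\ \Delta_F(x)\le B^{C_1-C_0}\text{ for some }F\in\mathcal Q\}.$$
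We use three facts.

(i) *There is $C_2>0$ such that, if $\alpha(x,\rho)\le B$, at most one $F\in\mathcal Q$ has $\Delta_F(x)\le B^{-C_2}$.* Given two such forms, write $tF$ and $t'F'$ in the reduced basis. Their integer coefficient vectors have exterior product of size at most $B^{O(1)-C_2}<1$. So $F$ and $F'$ are proportional. They have the same determinant and both approximate $F_0\circ g_{x,\rho}$, so they are equal.

(ii) *On any disc of a fixed small radius, $\sup\Delta_F\gg1$.* Indeed $\Delta_F(x)\ge|F(x)|$ and $\|F\|\gg1$. Now apply Lemma 2 and compactness.

(iii) *There is $a>0$ such that, for every disc $D$ near $x_0$ and every $t>0$,*
$$\operatorname{meas}\{x\in D:\Delta_F(x)\le t\sup\nolimits_D\Delta_F\}\ll t^a\operatorname{meas}D.$$
By [KM, Proposition 3.4], this inequality holds locally, with uniform constants, for the absolute values of all nonzero members of a finite-dimensional space of analytic functions. It then holds for their maxima. The coefficients of $F\circ g_{x,\rho}^{-1}-F_0$ lie in one such space, independent of $F$ and $\rho$.

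Take $C_0\ge C_1+C_2+1/a$. Let $x\in E$, with associated form $F$. By (ii), there is a disc $D$ centred at $x$ with $\sup_D\Delta_F=B^{-C_2}$. By (i), every point of $E\cap D$ has the same associated form $F$. By (iii), $\operatorname{meas}(E\cap D)\ll B^{-1}\operatorname{meas}D$. The Besicovitch covering theorem finishes the proof. ∎

We apply this as follows. Let $\mathcal X$ be a maximal $\rho$-separated set of regular points, so that $|\mathcal X|\ll\rho^{-2}$. For $r\le\rho$,
$$\text{an $r$-separated subset of $U$ has $O(r^{-2}/B)$ points at distance $>2\rho$ from $\mathcal X$.}\tag{2.4}$$
Indeed, the discs in $U$ of radius $r/2$ about those points are disjoint and consist of irregular points.

### 2.3. Nearly tangent rational planes

For large $H$, fix a maximal $1/H$-separated set $\mathcal N_H\subset U$. A *$\kappa$-pair* $(\Pi,x)$ consists of a point $x\in\mathcal N_H$ and a rational plane $\Pi$ of height in $[H,2H)$ having an orthonormal basis $a,b$ with
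$$|a-x|\ll1/H,\qquad\phi(0)\ll\kappa/H^2,\qquad\phi'(0)\ll\kappa/H,\qquad\phi''(0)\ll\kappa.$$
The implied constants here are arbitrary but fixed.

**Lemma 4.** *There are $O(H^{2+\eta})$ $1$-pairs. If $1/H\le\kappa\le H^{-\delta}$ with $\delta>0$, there are $O(H^{2-c})$ $\kappa$-pairs, where $c=c(\delta)>0$.*

*Proof.* Let $(\Pi,x)$ be a $\kappa$-pair. Let $\rho\ge1/H$ be small, let $|x'-x|\ll\rho$, and put $g=g_{x',\rho}$. For $|s|\le\rho$ we have $\phi(s)\ll(\kappa+\rho)\rho^2$. By (2.2), the vectors $u_1=ga/\rho$ and $u_2=gb$ are bounded, and $F_0(u_1+tu_2)\ll\kappa+\rho$ for $|t|\le1$. Also $|u_1\wedge u_2|=|g(a\wedge b)|/\rho\gg1$. Hence
$$|gw_\Pi|\asymp\rho H,\qquad F_0(y)\ll(\kappa+\rho)|y|^2\quad(y\in g\Pi).\tag{2.5}$$
Take $x'=x$ and $\rho=1/H$. Then (2.3) and Lemma 1 give the first assertion.

For the second, we first show that each $x$ belongs to
$$O\big(1+\kappa^{1/2}\alpha(x,1/H)^2\big)\tag{2.6}$$
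$\kappa$-pairs. View $F_0$ as the determinant on $\mathbb R^2\otimes\mathbb R^2$. Its isotropic planes form two circles, $\{u\otimes\mathbb R^2\}$ and $\{\mathbb R^2\otimes u\}$. Two planes on the same circle at angle $\vartheta$ have unit bivectors with exterior product $\pm\sin^2\vartheta$. By (2.5) and the implicit function theorem, each $g\Pi$ lies within $O(\kappa)$ of an isotropic plane.

Divide the circles into $O(1)$ sufficiently short arcs. The bivectors $p=gw_\Pi$ have length $\asymp1$. If $p$ and $p'$ belong to the same arc, then $|p\wedge p'|<1$. This number is an integer, so it vanishes, which forces $\vartheta^2\ll\kappa$. Thus all the $p$ lie in $O(1)$ symmetric cylinders of length $O(1)$ and radius $O(\kappa^{1/2})$.

If the points of $\bigwedge^2\Lambda_{x,1/H}$ in a cylinder span a line, they give at most one plane. Otherwise, let $\Gamma$ be the set of lattice points in their span. The cylinder meets that span in volume $O(\kappa^{1/2})$, so it contains $O(\kappa^{1/2}/\det\Gamma)$ lattice points. The unit ball contains $\gg1/\det\Gamma$ points of $\Gamma$, so $1/\det\Gamma\ll\alpha^2$ by (2.3). This proves (2.6).

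Now take $B=\kappa^{-1/(C_0+6)}$ and $\rho=B/H$. By (2.4), (2.6) and Lemma 1, the number of pairs with $x$ further than $2\rho$ from $\mathcal X$ is $O(H^2/B+\kappa^{1/2}H^{2+\eta})$.

Suppose instead that $|x-x'|\le2\rho$ with $x'\in\mathcal X$. By (2.5), the lattice $g(\Pi\cap\mathbb Z^4)$ has covolume $\asymp B$, and its nonzero vectors have length at least $1/B$. It therefore has a basis $y_1,y_2$ of length $O(B^2)$. On $y_1$, $y_2$ and $y_1+y_2$, (2.5) gives $F_0\ll\kappa B^5=B^{-C_0-1}$. So these three vectors lie in $Z(x')$, and every quadratic form vanishing on $Z(x')$ vanishes on $g\Pi$.

This leaves at most four planes for each $x'$. Each of them is paired with $O(B)$ points $x$ near $x'$. These pairs number $O(\rho^{-2}B)=O(H^2/B)$. ∎

### 2.4. Counting the solutions

We may assume $\varepsilon\le1/10$. Put $B=Q^{\varepsilon/(C_0+3)}$ and $M=B^{1/2}\le Q^{1/120}$.

Assign each solution $n$ to a *cell* $x\in\mathcal N_Q$ with $|\hat n-x|\ll1/Q$. By (2.2), $|g_{x,1/Q}n|\le C$ for a constant $C$. Let $m(x)$ be the number of points of $\Lambda_{x,1/Q}$ of length at most $C$, and let $r(x)$ be the dimension of their span. Then $m(x)\ll(\lambda_1\cdots\lambda_{r(x)})^{-1}$.

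**Cells with $m(x)\le M$.** Take $\rho=B/Q$. By (2.4), cells far from $\mathcal X$ contribute $O(Q^2M/B)$ solutions. A solution whose cell is within $2\rho$ of $x'\in\mathcal X$ satisfies
$$|g_{x',\rho}n|\ll B,\qquad F_0(g_{x',\rho}n)\ll Q^{-\varepsilon}+B^3/Q.$$
So $g_{x',\rho}n\in Z(x')$. The directions $\hat n$ of these solutions thus lie on an algebraic curve of bounded degree, inside a ball of radius $O(\rho)$. This set has $O(1)$ components and length $O(\rho)$, so it involves only $O(B)$ cells. The contribution is $O(\rho^{-2}BM)=O(Q^2M/B)$.

**Cells with $m(x)>M$ and $r(x)\ne2$.** Here $m(x)\ll\alpha(x,1/Q)$. By Lemma 1 these cells contribute $\ll M^{-1}\sum\alpha^2\ll Q^{2+\eta}/M$.

**Cells with $m(x)>M$ and $r(x)=2$.** The span is $g_{x,1/Q}\Pi$ for a rational plane $\Pi$, which is nontrivial if the cell contains a solution. Let its height lie in $[H,2H)$, with $H$ dyadic. Then
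$$M<m(x)\ll|g_{x,1/Q}w_\Pi|^{-1}\ll Q/H.\tag{2.7}$$

First suppose $H\le H_0=Q^{1/30}$. There are $O(H_0^6)$ such planes. By Lemma 2, the relevant directions in each are covered by $O(H_0^3)$ segments, on each of which some $\phi^{(k)}$ with $k\le3$ stays $\gg H_0^{-3}$ in size. On such a segment, the condition $\phi\ll Q^{-2}$ defines $O(1)$ intervals of length $O(H_0Q^{-2/3})$. Each interval corresponds to $O(H_0Q^{4/3})$ integer vectors of length $O(Q)$. The total is $O(H_0^{10}Q^{4/3})=O(Q^{5/3})$.

Now suppose $H>H_0$. For a solution $n$ in the cell, complete $a=\hat n$ to an orthonormal basis $a,b$ of $\Pi$. The $(0,3)$-coordinate of $g_{x,1/Q}(a\wedge b)$ is
$$z_0(a)z_3(b)-z_3(a)z_0(b)\ll1/(MH).$$
We have $z_0(a)\asymp1$, $z_3(a)\ll Q^{-2}$ and $MH\ll Q$. It follows that
$$\phi(0)\ll(MH)^{-2},\qquad\phi'(0)\ll|b\cdot x^*|+1/Q\ll1/(MH).$$
Choose $x'\in\mathcal N_H$ within $O(1/H)$ of $a$. There are two cases.

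If $|\phi''(0)|\le1/M$, then $(\Pi,x')$ is a $1/M$-pair. Each pair accounts for $O(Q/H)$ cells, and each cell contains $O(Q/H)$ solutions by (2.7). Lemma 4 gives $O(Q^2H^{-c})$ solutions.

Otherwise $(\Pi,x')$ is a $1$-pair, and $|\phi''(s)|\ge1/(2M)$ for $s\ll1/H$. In this range, the condition $\phi\ll Q^{-2}$ defines at most two intervals of length $O(M^{1/2}/Q)$. So the pair accounts for $O(M^{1/2})$ cells. The total is
$$\ll H^{2+\eta}M^{1/2}Q/H\ll Q^{2+\eta}M^{-1/2}.$$

Summing over dyadic $H$ and taking $\eta$ small proves Theorem 3. ∎

## 3. A central limit theorem for trigonometric sums

Fix $1<\lambda\le4$. In §§3–4, $R$ is uniformly distributed on $I=[T,\lambda T]$, and $\|\cdot\|$ is the corresponding $L^2$ norm. For $\tau=R$ or $\tau=\sqrt{TR}$ we have the standard inequalities
$$\Big\|\sum c_\omega e(\omega\tau)\Big\|^2\ll\sum|c_\omega|^2\Big(1+\frac1{T\delta_\omega}\Big),\tag{3.1}$$
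$$\Big\|\sum c_\omega e(\omega\tau)\Big\|^2\ll\sum_{|\omega-\omega'|\le1/T}|c_\omega c_{\omega'}|.\tag{3.2}$$
In (3.1), which is due to [MV], $\delta_\omega$ is the distance from $\omega$ to the other frequencies. Inequality (3.2) follows from a Fejér majorant and allows repeated frequencies.

**Proposition 5.** *Let $\beta\ge1$, and let $a_m,b_m$ be periodic complex sequences with mean squares $\mathsf A,\mathsf B$. Put*
$$S=\operatorname{Re}\sum_{m\le T^{1/3}}\frac{a_me(\beta R/m)+b_me(\sqrt{mR})}{\sqrt m}.$$
*As $T\to\infty$, $S/\sqrt{\log T}$ converges in law to the centred normal law of variance $(\mathsf A+\mathsf B)/6$, and its second moment converges to this variance.*

*Proof.* Write each term as $c_me(\omega_m\tau)$, with $(\omega_m,\tau)=(\beta/m,R)$ or $(\sqrt{m/T},\sqrt{TR})$. Give it the *wavelength* $m$ or $\sqrt{T/m}$ respectively. Wavelengths are $\asymp1/\omega_m$. They lie in $[1,T^{1/3}]$ for the first type and in $[T^{1/3},T^{1/2}]$ for the second. Let $X_i$ be the part of $S$ with wavelength in $[2^i,2^{i+1})$.

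**Approximation by a martingale.** Let $E_j$ be the conditional expectation onto the dyadic partition of $I$ into intervals of length in $[2^j,2^{j+1})$. For $G=\sum c_\omega e(\omega\tau)$, put $G^\pm=\sum\omega^{\pm1}c_\omega e(\omega\tau)$. For $0<t\le1$,
$$\|G-E_jG\|\ll2^j\|G^+\|,\qquad\|E_jG\|\ll t^{1/2}\|G\|+(t2^j)^{-1}\|G^-\|.\tag{3.3}$$
The first bound is Poincaré's inequality. For the second, insert on each interval a smooth cutoff equal to 1 outside a proportion $t$ of the interval. Integrate by parts, and apply Cauchy–Schwarz to the remainder.

By (3.1) and (3.3),
$$\|X_i-E_jX_i\|\ll2^{j-i}\quad(j\le i),\qquad\|E_jX_i\|\ll2^{(i-j)/3}\quad(j\ge i).\tag{3.4}$$

Fix a large integer $L$ and a small $\delta>0$. Implied constants will not depend on them unless indicated, and $T$ is large in terms of them. Let $N$ be the least integer with $2^{NL}>T^{1/2}$. For $0\le r<N$ put
$$Y_r=\sum_{rL\le i<(r+1)L}X_i,\qquad D_r=E_{rL}-E_{(r+1)L},\qquad M_r=D_rY_r.$$
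Summing the geometric series in (3.4) gives
$$\|M_r-Y_r\|\ll1,\qquad\|D_rS-M_r\|\ll1,\qquad\Big\|S-\sum_rD_rS\Big\|\ll1.$$
Also $\|Y_r\|^2\ll L$ by (3.1).

Call $r$ *good* if $[2^{rL},2^{(r+1)L}]$ lies in $[T^\delta,T^{1/3-\delta}]$ or in $[T^{1/3+\delta},T^{1/2-\delta}]$. All but $O(\delta N+1)$ indices are good. The $D_r$ are mutually orthogonal projections, so
$$\Big\|S-\sum_{r\text{ good}}M_r\Big\|^2\ll(L^{-1}+\delta)\log T.\tag{3.5}$$

**Fourth moments.** Fix a good $r$. Its terms are all of one type, with $Q\le m\le4^LQ$ and $T^\delta\le Q\le T^{1/3-\delta}$. Put $v_r=\frac12\sum|c_m|^2$. Then
$$Y_r^2-v_r=\tfrac12\sum_{m\ne m'}c_m\overline{c_{m'}}e((\omega_m-\omega_{m'})\tau)+\tfrac12\operatorname{Re}\sum_{m,m'}c_mc_{m'}e((\omega_m+\omega_{m'})\tau).\tag{3.6}$$
The inequality $|\omega_{m_1}+\omega_{m_2}-\omega_{m_3}-\omega_{m_4}|\le1/T$ implies
$$|m_1^\gamma+m_2^\gamma-m_3^\gamma-m_4^\gamma|\le Q^{\gamma-2-\delta},$$
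with $\gamma=-1$ for the first type and $\gamma=1/2$ for the second.

Let $\mathcal S$ be any set of pairs $(m,m')$ from this block, with $m\ne m'$ when the minus sign is used below. If $|z_{mm'}|\le(mm')^{-1/2}$, then (3.2) and Theorem 3 give
$$\Big\|\sum_{\mathcal S}z_{mm'}e((\omega_m\pm\omega_{m'})\tau)\Big\|^2\ll\sum_{\mathcal S}\frac1{mm'}+O_{L,\delta}(Q^{-c}),\tag{3.7}$$
where $c=c(L,\delta)>0$. In particular $\mathbb EM_r^4\ll\mathbb EY_r^4\ll L^2$.

**Conditional variances.** Put $j=(r+1)L$ and $h=2^j$, so that $h\omega_m\gg1$ throughout the block. Consider the pairs in (3.6) with $h|\omega_m\pm\omega_{m'}|\le L^3$.

Those with $h\omega_m\le2L^3$ contribute $O(\log^2L)$ to $\sum1/(mm')$. The others have $0<|m-m'|\ll mL^3/(h\omega_m)$, so they contribute
$$\ll\sum_{h\omega_m>2L^3}\frac{L^3}{mh\omega_m}\ll1.$$
By (3.7), this part of (3.6) has norm $O(\log L)$.

For the remaining part $G$, (3.7) gives $\|G\|\ll L$ and $\|G^-\|\ll h/L^2$. Then (3.3) with $t=L^{-2}$ gives $\|E_jG\|\ll1$. Since $\mathbb E|M_r^2-Y_r^2|\ll\sqrt L$, we conclude that
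$$\mathbb E\,\big|E_{(r+1)L}M_r^2-v_r\big|\ll\sqrt L.$$

**Conclusion.** The good $M_r$, in decreasing order of $r$, are martingale differences. The sum of their fourth moments is $O(L\log T)$. The sum of their conditional variances differs in $L^1$ by $O(L^{-1/2}\log T)$ from
$$\sum_{r\text{ good}}v_r=\Big(\frac{\mathsf A+\mathsf B}6+O(\delta)\Big)\log T.$$
Let $L\to\infty$ and $\delta\to0$ sufficiently slowly with $T$, and divide the $M_r$ by $\sqrt{\log T}$. The conditional variances now sum to $(\mathsf A+\mathsf B)/6+o(1)$ in $L^1$, and the fourth moments sum to $o(1)$. These conditions imply asymptotic normality, by the martingale central limit theorem [HH, Corollary 3.1]. They also give convergence of the second moment. Now apply (3.5). ∎

## 4. Proof of Theorem 1

Put $R=x^2$. Write $O_2(\cdot)$ for an error term measured in $\|\cdot\|$.

We use van der Corput's transformation ([IK, Theorem 8.16] with partial summation). Suppose that on an interval $J$ of length $O(N)$, with $N\gg1$, we have $\varphi''\asymp\mu>0$, $\varphi'''\ll\mu/N$ and $\varphi^{(4)}\ll\mu/N^2$. Suppose that $g$ has supremum and total variation $O(V)$ on $J$. Then, with $\varphi'(t_\nu)=\nu$,
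$$\sum_{k\in J}g(k)e(\varphi(k))=\sum_{\nu\in\varphi'(J)}\frac{g(t_\nu)\,e(\varphi(t_\nu)-\nu t_\nu+\frac18)}{\sqrt{\varphi''(t_\nu)}}+O\big(V\mu^{-1/2}+V\log(2+N\mu)\big).\tag{4.1}$$

Let $\xi(d)=1-4\cdot\mathbf 1_{4\mid d}=-\sum_{a=1}^3e(ad/4)$. Jacobi's formula reads $r_4(m)=8\sum_{dk=m}\xi(d)k$. With $\psi(t)=t-\lfloor t\rfloor-\frac12$ and $\operatorname{vol}(\mathcal B)=2\pi^2/3$, we obtain
$$\mathcal E_2(\sqrt R)=16\sum_{dk\le R}\xi(d)k\sqrt{R^2-d^2k^2}-\frac{2\pi^2}3R^3-16\sum_d\frac{\xi(d)}d\Psi_d+O(R),\tag{4.2}$$
where $\Psi_d=\sum_{k\le R/d}dk\,\psi(\sqrt{R^2-d^2k^2})$.

### Step 1. The sawtooth terms contribute $O_2(T^{3/2})$

For $d>\sqrt T$, the trivial bound $\Psi_d\ll T^2/d$ suffices. For $d\le\sqrt T$ we show that $\|\Psi_d\|\ll T^{3/2}d^{-1/3}$.

Choose $2^{i_0}\asymp\sqrt T$. The terms with $1-dk/R\le2^{-i_0}$ contribute $O(T^{3/2}/d)$. In the other terms, bound $\psi$ above and below by Vaaler's trigonometric polynomials [V] of degree $\lfloor\sqrt T\rfloor$. Their constant terms are $O(T^{-1/2})$ and contribute $O(T^{3/2}/d)$. Their $h$-th coefficients are $O(1/|h|)$.

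For $h\ge1$, apply (4.1) to $\varphi(k)=-h\sqrt{R^2-d^2k^2}$ and $g(k)=dk$ on each range $2^{-i-1}<1-dk/R\le2^{-i}$ with $0\le i<i_0$. Here $N=2^{-i}T/d$ and $\mu=2^{3i/2}hd^2/T$. After summing over $i$ and $h$, the errors total $O(T^{3/2}/d+T\log^3T)$, which is acceptable.

The dual variable runs over $0\le\nu\le\vartheta hd$, where $\vartheta\ll T^{1/4}$ does not depend on $R$. With $l=\nu^2+d^2h^2$ we have
$$dt_\nu=\frac{R\nu}{\sqrt l},\qquad\varphi(t_\nu)-\nu t_\nu=-\frac{R\sqrt l}d,\qquad\varphi''(t_\nu)=\frac{l^{3/2}}{Rdh^2}.$$
So the main terms equal $R^{3/2}\operatorname{Re}\sum c_le(-R\sqrt l/d)$, summed over $d^2\le l\ll T^{5/2}$. The $c_l$ are independent of $R$ and satisfy $c_l\ll d^{1/2}\varrho(l)l^{-3/4}$, where $\varrho(l)$ counts the pairs $(\nu,h)$ giving $l$.

We have $\varrho(l)\ll_\eta l^\eta$ and $\sum_{l\le Y}\varrho(l)\ll Y/d$. By (3.1), the sum over $l$ has mean square
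$$\ll d\sum_l\frac{\varrho(l)^2}{l^{3/2}}\Big(1+\frac{d\sqrt l}T\Big)\ll d^{-1+2\eta}+dT^{-1+3\eta}\ll d^{-2/3},$$
as required.

### Step 2. The smooth sum

Put $\Phi(y)=\frac1{2\sqrt2\pi}\sum_{k\ge1}k^{-3/2}\cos(2\pi ky-\frac{3\pi}4)$. Let $G\in C^2[0,1]$ with $G(0)=0$, and set $V_G=\sup|G'|+\int|G''|$. We claim that for $y\ge1$,
$$\sum_{n\le y}G\Big(\frac ny\Big)\sqrt{1-\frac ny}=y\int_0^1G(t)\sqrt{1-t}\,dt+\frac{G(1)\Phi(y)}{\sqrt y}+O\Big(\frac{V_G}y\Big).\tag{4.3}$$
Indeed, the difference between $G(t)\sqrt{1-t}\,\mathbf 1_{[0,1]}(t)$ and $G(1)e^{t-1}(1-t)_+^{1/2}$ is continuous, and its derivative has total variation $O(V_G)$. So the former function has Fourier transform
$$G(1)\Gamma(\tfrac32)e(-\omega)(1-2\pi i\omega)^{-3/2}+O(V_G\omega^{-2}).$$
Poisson summation gives (4.3).

Fix a smooth $w$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Split the first sum in (4.2) using the weights $w(d/\sqrt T)$ and $1-w(d/\sqrt T)$.

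In the first part, sum over $k$ using (4.3) with $y=R/d$ and $G(t)=t\sqrt{1+t}$. The result is
$$\frac{16R^3}3\sum_d\frac{\xi(d)}{d^2}w\Big(\frac d{\sqrt T}\Big)+16\sqrt2R^{3/2}\sum_d\frac{\xi(d)}{\sqrt d}w\Big(\frac d{\sqrt T}\Big)\Phi\Big(\frac Rd\Big)+O(T^{3/2}).$$
The function $\xi$ is periodic with mean zero. Two partial summations therefore show that the first sum over $d$ is $\pi^2/8+O(T^{-3/2})$. This cancels the volume term in (4.2).

In the second part, $k\le8\sqrt T$. Sum over $d$ using (4.3) with $y=R/k$ and with $y=R/4k$, taking
$$G(t)=\big(1-w(tR/(k\sqrt T))\big)\sqrt{1+t}.$$
The two integral terms cancel, and $V_G/y\ll T^{-1/2}$. What remains is
$$16\sqrt{2R}\sum_{k\le8\sqrt T}k^{3/2}\Big(1-w\Big(\frac R{k\sqrt T}\Big)\Big)\Big(\Phi\Big(\frac Rk\Big)-8\Phi\Big(\frac R{4k}\Big)\Big)+O(T^{3/2}).$$
By (3.1), $\|\sum_{k\le Y}k^{3/2}e(jR/4k)\|\ll T$ uniformly for $j\ge1$ and $Y\le8\sqrt T$. The factor involving $w$ has derivative $O(T^{-1/2})$ in $k$, uniformly in $R$. Partial summation and Minkowski's inequality show that the second part is $O_2(T^{3/2})$.

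We have proved
$$\frac{\mathcal E_2(\sqrt R)}{R^{3/2}}=\frac8\pi\operatorname{Re}\sum_{k\ge1}\frac{e(-3/8)}{k^{3/2}}W_k+O_2(1),\qquad W_k=\sum_d\frac{\xi(d)}{\sqrt d}w\Big(\frac d{\sqrt T}\Big)e\Big(\frac{kR}d\Big).\tag{4.4}$$
By (3.1), $\|W_k\|\ll\sqrt{\log T}$ uniformly in $k$. So the terms with $k>K$ contribute $O_2(K^{-1/2}\sqrt{\log T})$.

### Step 3. Shortening the sums

Fix $K$, and let constants depend on it. For $k\le K$, write $w(d/\sqrt T)=w(d/T^{1/3})+\varpi(d)$. To the part of $W_k$ containing $\varpi$, apply (4.1) with $\varphi(d)=kR/d+ad/4$ for $a=1,2,3$. We do this on dyadic ranges $d\asymp D$, where $T^{1/3}\ll D\ll T^{1/2}$.

The errors are $O(DT^{-1/2}+D^{-1/2}\log T)$, and they sum to $O(1)$. With $n=a-4\nu$, the stationary point is $2\sqrt{kR/n}$, and the main term is
$$-\sqrt2\,e(1/8)\sum_{4\nmid n}\frac{\varpi(2\sqrt{kR/n})}{\sqrt n}e(\sqrt{knR}).$$
For a constant $C$, the weight equals 1 when $C\le n\le T^{1/3}/C$ and vanishes when $n>CT^{1/3}$. Its derivative in $n$ is $O(1/n)$, uniformly in $R$. By (3.1) and partial summation, we may replace both this weight and $w(d/T^{1/3})$ by sharp cutoffs at any fixed multiples of $T^{1/3}$, at a cost of $O_2(1)$.

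Put $\beta=K!$, and substitute $m=\beta d/k$ in the first sum and $m=kn$ in the second. The terms $k\le K$ of (4.4) become $S+O_2(1)$, where $S$ is as in Proposition 5 with
$$a_m=\frac{8\sqrt\beta}\pi e(-3/8)\sum_{\substack{k\le K\\ \beta\mid mk}}\frac{\xi(mk/\beta)}{k^2},\qquad b_m=\frac{8\sqrt2\,i}\pi\sum_{\substack{k\le K,\ k\mid m\\ 4\nmid m/k}}\frac1k.$$

### Step 4. The variance

Write $k=gu$ and $k'=gu'$ with $(u,u')=1$. The mean over $j$ of $\xi(ju)\xi(ju')$ is
$$\mathfrak m(u,u')=3,\ 2,\ 0\quad\text{according as}\quad 2\nmid uu',\quad 2\,\|\,uu',\quad 4\mid uu'.$$
The mean of $\mathbf 1_{4\nmid ju}\mathbf 1_{4\nmid ju'}$ is $\mathfrak m(u,u')/4$. Expanding the squares gives
$$\mathsf A=2\mathsf B=\frac{64}{\pi^2}\sum_{k,k'\le K}\frac{\mathfrak m(u,u')}{g^3(uu')^2}.$$
The sum of $(uu')^{-2}$ over odd coprime pairs is $(\pi^2/8)^2/(\pi^4/96)=3/2$. So, as $K\to\infty$,
$$\mathsf A\to\frac{64}{\pi^2}\,\zeta(3)\cdot\frac32\Big(3+2\cdot\frac24\Big)=\frac{384\zeta(3)}{\pi^2},\qquad\frac{\mathsf A+\mathsf B}6\to\frac{96\zeta(3)}{\pi^2}.$$

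Apply Proposition 5, then let $K\to\infty$, and recall that $\log T\sim2\log x$. We find that $\mathcal E_2(x)/(x^3\sqrt{\log x})$ converges in law to $N(0,\sigma^2)$, with convergence of second moments, when $x^2$ is uniform on $[T,\lambda T]$.

Dividing $[X^2,4X^2]$ into such intervals and letting $\lambda\to1$ gives the same statement for $x$ uniform on $[X,2X]$. Convergence in law together with convergence of second moments makes the squares uniformly integrable. Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Put $b_m=\mu^2(m)r_2(m)m^{-3/4}$. By [G1, Theorems 5 and 6, Lemmas 4 and 6], $\mathcal P_q$ is the density of a sum $Y=\sum Y_m$ of independent real random variables with
$$\mathbb EY_m=0,\qquad|Y_m|\ll b_m,\qquad\mathbb EY_m^2\gg b_m^2.\tag{5.1}$$
Here $Y_m$ has the value distribution of Gath's almost periodic function $\phi_{q,m}$. The last bound comes from the term $d=k=1$ of his variance formula and his inequality $r_2(m,1;q)\ge2^{-(q+1)/2}r_2(m)$.

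**The sizes of the $b_m$.** Let $n(s)=\#\{m:b_m\ge1/s\}$ and $\ell(s)=s^{4/3}(\log s)^\theta$. We claim that $n(s)\asymp\ell(s)$ for large $s$.

As $z\downarrow4/3$,
$$\sum_mb_m^z=4^z(1+2^{-3z/4})\prod_{p\equiv1\,(4)}(1+2^zp^{-3z/4})\sim C(z-4/3)^{-\theta-1}.$$
Karamata's Tauberian theorem gives $\sum_{b_m\ge1/s}b_m^{4/3}\asymp(\log s)^{\theta+1}$.

For the upper bound, write $\log m=\sum_{pm'=m}\log p$ and note that $b_{pm'}\le2p^{-3/4}b_{m'}$. Chebyshev's estimate gives
$$(n(s)-s)\log s\le\sum_{b_m\ge1/s}\log m\ll\sum_{b_{m'}\ge1/(2s)}(sb_{m'})^{4/3}\ll\ell(s)\log s.$$

For the lower bound, take $m=pm'$ with $b_{m'}\ge s^{-1/10}$, $p\equiv1\pmod 4$ and $s^{1/2}<p\le(sb_{m'})^{4/3}$. Since $m'<s^{1/2}$, these products are distinct. They satisfy $b_m\ge1/s$, and there are $\gg\ell(s)$ of them. This proves the claim.

It follows that
$$\sum_{b_m\ge1/s}b_m\ll\frac{\ell(s)}s,\qquad\sum_{b_m<1/s}b_m^2\asymp\frac{\ell(s)}{s^2}.\tag{5.2}$$

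**Upper bound.** Let $z=\pm s+it$ with $s\ge0$. By (5.1),
$$|\mathbb Ee^{zY_m}|\le\exp\big(C\min(sb_m,s^2b_m^2)\big).$$
If $|z|b_m$ is below a small constant, then $\log\mathbb Ee^{zY_m}=\frac12z^2\,\mathbb EY_m^2\,(1+O(|z|b_m))$. If also $|t|\ge2s$, this gives
$$|\mathbb Ee^{zY_m}|\le\exp(-ct^2b_m^2).\tag{5.3}$$
For large $s$, (5.2) therefore gives $|\mathbb Ee^{zY}|\le e^{C\ell(s)}$, with an extra factor $e^{-c\ell(|t|)}$ when $|t|\ge2s$.

Fourier inversion on the line $\operatorname{Re}z=s\operatorname{sgn}u$ now yields
$$|\mathcal P_q^{(j)}(u)|\ll_js^{j+1}\exp\big(C\ell(s)-s|u|\big).$$
Take $s=c_1|u|^3(\log|u|)^{-3\theta}$ with $c_1$ small. Then $C\ell(s)\le s|u|/2$, and the upper bound follows.

**Lower bound.** Take $s=C_1|u|^3(\log|u|)^{-3\theta}$ with $C_1$ large. Write $Y=Y'+Y''$, where $Y'$ consists of the $n=n(s)$ terms with $b_m\ge1/s$.

The variance of $Y''$ is $v^2\asymp\ell(s)/s^2$, so $v\to0$ and $vs\to\infty$. By Lindeberg's theorem, $Y''/v$ is asymptotically standard normal. By (5.2) and (5.3), the characteristic function of $Y''$ is bounded in modulus by $e^{-cv^2t^2}$ for $|t|\le s$, and by $e^{-c\ell(|t|)}\le e^{-v|t|}$ for $|t|>s$. By dominated convergence, the density of $Y''/v$ converges uniformly to the normal density. So for large $|u|$, the density of $Y''$ is at least 1 on $[-v,v]$. Hence
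$$\mathcal P_q(u)\ge\mathbb P(|Y'-u|\le v).$$

By (5.1), each of the events $Y_m\ge cb_m$ and $Y_m\le-cb_m$ has probability at least $c$, for some $c>0$. Reveal the terms of $Y'$ in decreasing order $\beta_1\ge\dots\ge\beta_n$ of their values $b_m$. At step $i$, require the new term to point from the current partial sum towards $u$ and to have size at least $c\beta_i$. This event has probability at least $c^n$.

On this event, the distance $\delta_i$ from the $i$-th partial sum to $u$ satisfies $\delta_i\le\max(\delta_{i-1}-c\beta_i,\,C\beta_i)$. Hence
$$\delta_n\le\max\Big(|u|-\frac{cn}s,\ \max_{i\le n}\Big(C\beta_i-\frac{c(n-i)}s\Big)\Big).$$
The first entry is negative when $C_1$ is large. The entries with $i\le n/2$ are negative, because $\beta_i\ll1$ and $n/s\to\infty$. For $i>n/2$ we have $\beta_i\ll1/s$, because $n(s/A)\le n/2$ for a large constant $A$.

Thus $\delta_n\ll1/s=o(v)$, and so
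$$\mathcal P_q(u)\ge c^{\,n(s)}\ge\exp\big(-C_qu^4(\log|u|)^{-3\theta}\big).\qquad∎$$
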